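\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Gmn}{{\mathcal{G}_{m,n}}}
\newcommand{\Pa}{P_{\alpha}}
\newcommand{\Pb}{P_{\beta}}
\newcommand{\bab}{b_{\alpha,\beta}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title[Grassmannian codes without zonal polynomials]{Bounds for codes in Grassmannian spaces without zonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Bachoc's asymptotic bound for Grassmannian codes with the chordal distance, including the bound of Kabatiansky and Levenshtein that it generalizes. The zonal polynomials are replaced by orthogonal polynomials for suitable weights on the code itself. These polynomials are never computed, and no harmonic analysis or eigenvalue estimate is needed.
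\end{abstract}

\maketitle

\section{Introduction}

The linear programming method of Delsarte \cite{De} bounds the size of a code by means of the zonal polynomials of the space in which it lies. Its classical asymptotic consequences are the bounds of \cite{MRRW} for binary codes, and those of Kabatiansky and Levenshtein \cite{KL} for the sphere and the projective spaces.

Let $\Gmn$, with $m\leq n/2$, be the space of $m$-dimensional subspaces of $\R^n$. Following \cite{CHS}, two subspaces $p,q$ with principal angles $\theta_1,\dots,\theta_m$ are said to be at {\em chordal distance}
\begin{equation*}
d_c(p,q):=\big(\sin^2\theta_1+\dots+\sin^2\theta_m\big)^{1/2}.
\end{equation*}
In \cite{Ba}, Bachoc obtained an asymptotic bound for codes in $\Gmn$, by estimating the largest eigenvalue of an operator attached to the generalized Jacobi polynomials in $m$ variables. Bachoc, Ben-Haim and Litsyn \cite{BBL} then found that a better bound follows from \cite{KL}, once the code is mapped to a sphere. This moves the whole difficulty to the spherical bound. The simplest proof of the latter that we know is the one of Barg and Nogin \cite{BN}, which applies Bachoc's eigenvalue method to the Gegenbauer polynomials. For binary codes, there are several proofs that avoid special functions \cite{FT}, \cite{NS}, \cite{Sam}, \cite{LL}, \cite{AG}; they make use of the product structure of the Hamming space.

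In this paper, we keep the reduction of \cite{BBL} and prove the spherical bound in a different way, using no symmetry of the space. In Section \ref{sec2}, we put weights on the code and apply the Gram--Schmidt process to the monomials. In Section \ref{sec3}, we estimate one double sum from above and from below, which bounds the size of a spherical code by a binomial coefficient (Theorem \ref{Tsph}). Passing to the limit in Section \ref{sec4} gives the next statement, in which
\begin{equation*}
h(r):=(1+r)\log(1+r)-r\log r.
\end{equation*}

\begin{theorem}\label{Tass}
Fix $m\geq 1$ and $s\in\,]0,m[$, and let
$$\rho:=\frac{m}{2}\Big(\big(1-\frac{s}{m}\big)^{-1/2}-1\Big).$$
For each $n\geq 2m$, let $C_n$ be a code in $\Gmn$ with minimal chordal distance at least $\sqrt{m-s}$. Then
\begin{equation}\label{ass}
\limsup_{n\to+\infty}\frac{1}{n}\log|C_n|\leq m\,h(\rho/m)\leq m\,h(\rho).
\end{equation}
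\end{theorem}

The bound $m\,h(\rho)$ is the main theorem of \cite{Ba}. The sharper bound $m\,h(\rho/m)$ is due to \cite{BBL}, and for $m=1$ both are the bound of \cite{KL}. The spherical bound has recently been improved \cite{O}, \cite{Sal}, so our contribution is the proof and not the exponent. Section \ref{sec5} compares this proof with the earlier ones.

\subsection{Basic facts about principal angles and spherical codes.}

For each $p\in\Gmn$, choose an $n\times m$ matrix $A_p$ whose columns are an orthonormal basis of $p$. The cosines of the principal angles between $p$ and $q$ are the singular values of $A_p^tA_q$. Hence the squares of the entries of this matrix add up to $m-d_c(p,q)^2$.

As in \cite{BBL}, we view $x_p:=A_p/\sqrt{m}$ as a unit vector of $\R^{mn}$. The Cauchy--Schwarz inequality, applied to the diagonal of $A_p^tA_q$, gives
\begin{equation}\label{emb}
\langle x_p,x_q\rangle=\frac{1}{m}\tr(A_p^tA_q)\leq\sqrt{\frac{m-d_c(p,q)^2}{m}}.
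\end{equation}
Nothing else about $\Gmn$ will be used.

\section{Orthogonal polynomials associated to a finite set}\label{sec2}

Let $S_k$ be the space of real polynomials in $d$ variables of degree at most $k$, and let $D:=\dim S_k=\binom{d+k}{k}$. Let $X$ be a set of $N>D$ points of $\R^d$. We call $X$ {\em generic} if no non-zero element of $S_k$ vanishes at $D$ of its points.

Any such set can be made generic by an arbitrarily small perturbation. Indeed, the condition is that finitely many determinants $\det(x^{\alpha})_{x\in B,\,|\alpha|\leq k}$, with $B\subset X$ and $|B|=D$, do not vanish. Each of them is a non-zero polynomial in the coordinates of the points, because the monomials are linearly independent functions on $\R^d$.

In the rest of this section $X$ is generic. Positive weights $w=(w_x)_{x\in X}$ then define an inner product on $S_k$:
\begin{equation*}
[f,g]:=\sum_{x\in X}w_xf(x)g(x).
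\end{equation*}
We use the same notation for polynomials of any degree.

\subsection{The choice of the weights}

We want all the points of $X$ to contribute equally to the dimension of $S_k$. That this can be arranged is a theorem of Forster \cite{F}. We include a short proof, by the determinant argument of Barthe \cite{Bt}.

\begin{lemma}\label{weights}
There are positive weights for which every orthonormal basis $(\Pa)$ of $S_k$ satisfies
\begin{equation}\label{diag}
w_x\sum_{\alpha}\Pa(x)^2=\frac{D}{N}\quad\text{ for all }x\in X.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_x\in\R^D$ be the column of the values at $x$ of a basis of $S_k$. By the Cauchy--Binet formula,
\begin{equation*}
Z(w):=\det\Big(\sum_{x\in X}w_xv_xv_x^t\Big)=\sum_{B\subset X,\ |B|=D}c_B\prod_{y\in B}w_y,
\end{equation*}
where $c_B=\det\big((v_y)_{y\in B}\big)^2>0$ since $X$ is generic. We minimize $Z$ over the positive weights of product $1$, which form a closed subset of $\R^X$. For such weights, the geometric mean of $\prod_{y\in B}w_y$ over the sets $B$ containing a given point $x$ is $w_x^{(N-D)/(N-1)}$. So $Z(w)\geq(\min_Bc_B)\,w_x^{(N-D)/(N-1)}$ for all $x$. The sublevel sets of $Z$ are therefore bounded, and the minimum is attained at some $w$. There, by Lagrange's rule, $w_x\,\partial Z/\partial w_x$ does not depend on $x$.

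A change of basis only multiplies $Z$ by a positive constant, so we may use any basis which is orthonormal for this $w$. Then $\sum_xw_xv_xv_x^t=\Id$, and $\det(\Id+\epsilon v_xv_x^t)=1+\epsilon|v_x|^2$ shows that $\partial Z/\partial w_x=|v_x|^2$. The $N$ numbers $w_x|v_x|^2$ are thus equal, and their sum is $\tr\Id=D$.
\end{proof}

\subsection{The three-term relation}

We fix these weights. Let $(\Pa)_{|\alpha|\leq k}$ be the orthonormal basis obtained by applying the Gram--Schmidt process to the monomials $x^{\alpha}$, listed by increasing degree. For each $j\leq k$, the $\Pa$ with $|\alpha|\leq j$ span $S_j$. We set
\begin{equation*}
\bab:=\sum_{i=1}^d[x_i\Pa,\Pb]^2\qquad(|\alpha|,|\beta|\leq k),
\end{equation*}
so that $\bab=b_{\beta,\alpha}\geq 0$. The following weak form of the usual three-term relation (see \cite{DX}) is all that we need.

\begin{proposition}\label{3term}
Assume that $|x|\geq 1$ for all $x\in X$. Then:
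\begin{enumerate}
\item[(i)] $\bab=0$ if $|\alpha|$ and $|\beta|$ differ by more than $1$.
\item[(ii)] $\sum_{\beta}\bab\geq 1$ if $|\alpha|<k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The polynomial $x_i\Pa$ lies in $S_{|\alpha|+1}$, which is orthogonal to $\Pb$ when $|\beta|>|\alpha|+1$. By symmetry, this proves (i). If $|\alpha|<k$, then $x_i\Pa\in S_k$, and Parseval's identity gives
\begin{equation*}
\sum_{\beta}\bab=\sum_{i=1}^d[x_i\Pa,x_i\Pa]=\sum_{x\in X}w_x|x|^2\Pa(x)^2\geq[\Pa,\Pa]=1.\qedhere
\end{equation*}
\end{proof}

\section{A bound for spherical codes}\label{sec3}

For $r>0$, let
\begin{equation*}
\tau(r):=\frac{2\sqrt{r(1+r)}}{1+2r}=\sqrt{1-(1+2r)^{-2}}.
\end{equation*}

\begin{theorem}\label{Tsph}
Let $r,t>0$, let $d,L\geq 1$ be integers, and let $k:=\lceil rd\rceil+L$. If $N$ distinct unit vectors of $\R^d$ have pairwise inner products less than $t$, then
\begin{equation}\label{ineg}
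\Big(1-\frac{1}{L}\Big)\tau(r)\leq t+\frac{2}{N}\binom{d+k}{k}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $N>D=\binom{d+k}{k}$, since the left hand side is less than $1$. After a slight dilation and a small perturbation, the vectors form a generic set $X$ of $N$ points, with $1<|x|^2<2$ for all $x$ and $\langle x,y\rangle<t$ for all $x\neq y$. We take $w$ and $\Pa$ from Section \ref{sec2}.

Let $z:=\sqrt{r/(1+r)}$, so that $\tau:=\tau(r)=2z/(1+z^2)$. We consider the kernel
\begin{equation*}
K(x,y):=\sum_{|\alpha|\leq k}z^{|\alpha|}\Pa(x)\Pa(y)
\end{equation*}
and the two sums
\begin{equation*}
T:=\sum_{x,y\in X}w_xw_yK(x,y)^2,\qquad
E:=\sum_{x,y\in X}w_xw_y\langle x,y\rangle K(x,y)^2.
\end{equation*}
Expanding the squares, we find
\begin{equation*}
T=\sum_{\alpha}z^{2|\alpha|},\qquad E=\sum_{\alpha,\beta}z^{|\alpha|+|\beta|}\,\bab.
\end{equation*}

\smallskip
\noindent{\bf Upper bound for $E$.} By the Cauchy--Schwarz inequality and \eqref{diag},
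\begin{align*}
\sum_{x}w_x^2K(x,x)^2
&\leq\sum_{x}\Big(w_x\sum_{\alpha}\Pa(x)^2\Big)\Big(w_x\sum_{\alpha}z^{2|\alpha|}\Pa(x)^2\Big)
=\frac{D}{N}\,T.
\end{align*}
The terms of $E$ with $x=y$ therefore contribute at most $2DT/N$. The others contribute at most $tT$. Hence
\begin{equation}\label{up}
E\leq\Big(t+\frac{2D}{N}\Big)T.
\end{equation}

\smallskip
\noindent{\bf Lower bound for $E$.} For integers $i,j$ with $|i-j|\leq 1$ we have $z^{i+j}\geq\frac{\tau}{2}(z^{2i}+z^{2j})$: this is an equality if $i\neq j$, and it reads $1\geq\tau$ if $i=j$. Proposition \ref{3term} and the symmetry of $\bab$ then give
\begin{equation*}
E\geq\tau\sum_{\alpha}z^{2|\alpha|}\sum_{\beta}\bab\geq\tau\sum_{|\alpha|<k}z^{2|\alpha|}=\tau\,(T-a_k),
\end{equation*}
where $a_j:=\binom{d+j-1}{j}z^{2j}$ is the contribution to $T$ of the indices of degree $j$. For $j\geq rd$,
\begin{equation*}
\frac{a_j}{a_{j-1}}=\frac{d+j-1}{j}\cdot\frac{r}{1+r}\leq 1.
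\end{equation*}
So each of the last $L$ terms of $T=a_0+\dots+a_k$ is at least $a_k$, and $a_k\leq T/L$. We obtain $E\geq(1-1/L)\,\tau\,T$. Together with \eqref{up}, this is \eqref{ineg}.
\end{proof}

\section{The asymptotic bound for Grassmannian codes}\label{sec4}

We now prove Theorem \ref{Tass}. By \eqref{emb}, the code $C_n$ gives $|C_n|$ unit vectors in dimension $d:=mn$, with pairwise inner products at most $\sqrt{s/m}$. They are distinct because $s<m$.

The function $\tau$ is increasing, and the definition of $\rho$ says that $\tau(\rho/m)=\sqrt{s/m}$. Given $r>\rho/m$, we can thus choose $t$ and $L$, independent of $n$, with
\begin{equation*}
\sqrt{s/m}<t<(1-1/L)\,\tau(r).
\end{equation*}
Theorem \ref{Tsph} shows that $|C_n|\leq c\binom{d+k}{k}$, where $k=\lceil rd\rceil+L$ and $c$ does not depend on $n$. The binomial theorem gives $\binom{d+k}{k}d^dk^k\leq(d+k)^{d+k}$, that is, $\log\binom{d+k}{k}\leq d\,h(k/d)$. Since $k/d\to r$,
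\begin{equation*}
\limsup_{n\to+\infty}\frac{1}{n}\log|C_n|\leq m\,h(r).
\end{equation*}
Letting $r$ decrease to $\rho/m$ proves the first inequality of \eqref{ass}. The second one holds because $h'(r)=\log(1+1/r)>0$.\qed

\section{Weights versus zonal polynomials}\label{sec5}

Summing $(\langle x,y\rangle-t)K(x,y)^2$ over the code and isolating the diagonal is the classical scheme of \cite{De}, \cite{MRRW}, \cite{KL}. The difference lies in the choice of $K$.

In \cite{Ba} and \cite{BN}, the kernel is chosen before the code, so one must check the sign of every coefficient in a zonal expansion. On the sphere, this takes the addition formula for spherical harmonics, the positivity of the linearization coefficients, and the explicit recurrence of the Gegenbauer polynomials. It also takes a Perron--Frobenius eigenvector and the asymptotics of its eigenvalue. The recent formulation of this argument without linear programming (see \cite{Bg}, where it is written for the Hamming space) still rests on explicit transition coefficients and on a Perron eigenvector.

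Here the polynomials are orthogonal on the code itself, and a single inequality between $E$ and $T$ replaces all these sign conditions. The coefficients $\bab$ remain unknown, since Parseval's identity controls their row sums, and the value of $\tau$ comes from counting monomials. The only role of the isometry group that has to be made up for is that it makes the reproducing kernel constant on the diagonal; this is the purpose of Lemma \ref{weights}. In exchange, we obtain no feasible solution of Delsarte's program, and \eqref{ineg} is not meant to compete with the known bounds in a fixed dimension.

The geometric test function $z^{|\alpha|}$ is borrowed from the proofs that slow volume growth forces a small spectral gap, due to Brooks \cite{Br} for manifolds and found in Nilli's proof \cite{N} of the Alon--Boppana bound for graphs. The volume of a ball of radius $j$ is replaced here by $\dim S_j$. The link between such theorems and bounds for codes is due to Friedman and Tillich \cite{FT}. In the binary case, Samorodnitsky \cite{Sam} explains the bound by the dimension of the space of low degree polynomials on the code, and Alrabiah and Guruswami \cite{AG} also use an object adapted to the code, namely its pretty good measurement. We are not aware of an earlier use of Forster's weights in this problem.

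\end{document}
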